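\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cl}{C^{loc}}

\begin{document}

\title[Low regularity cubic NLS by a gauge transformation]{Global solutions for 1D cubic defocusing NLS at low regularity: a short proof by a gauge transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim and Tataru conjectured that small data for one-dimensional defocusing cubic equations generate global solutions which disperse. Ifrim, Martinez and Tataru recently confirmed this for a class of non-integrable Schr\"odinger equations with data small in $H^s$, $-\frac12<s<0$. Their proof uses an implicit normal form whose order tends to infinity as $s\to-\frac12$.

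We give a short, self-contained proof of their theorem, with the same hypotheses and the same energy, Strichartz and bilinear bounds. The normal form is replaced by a gauge transformation, defined at each frequency by one linear first order ODE. The construction is the same for every $s>-\frac12$.
\end{abstract}

\subjclass[2020]{35Q55, 35B40}
\keywords{Cubic NLS, negative Sobolev spaces, gauge transformation, interaction Morawetz}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the low regularity case of a conjecture due to Ifrim and Tataru.

\begin{conjecture}[\cite{IT1,ITc}]
In one space dimension, small data for a dispersive equation with a defocusing cubic nonlinearity generate solutions which exist for all time and disperse.
\end{conjecture}

Dispersion is measured by global space-time bounds, and the data need not be localized. Ifrim, Martinez and Tataru \cite{IMT} proved the conjecture for a class of Schr\"odinger equations in all negative Sobolev spaces above scaling. To our knowledge theirs is the only proof, and our purpose is to give a much shorter one. Apart from standard Littlewood--Paley theory, we quote only the two estimates \eqref{free} for the free equation.

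\subsection{Cubic NLS problems on the line}
We study
\begin{equation}\label{nls}
iu_t+u_{xx}=C(u,\bar u,u),\qquad u(0)=u_0,
\end{equation}
where $C$ is a trilinear Fourier multiplier with symbol $c(\xi_1,\xi_2,\xi_3)$, symmetric in $\xi_1,\xi_3$. The case $c=1$ is the integrable defocusing NLS. It has conserved energies \cite{KT,KVZ} and is globally well-posed \cite{HGKV} in $H^s$ for all $s>-\frac12$. Its $H^1$ solutions obey global $L^6$ and bilinear bounds \cite{PV,CGT}. For general $c$, not even the mass is conserved.

\subsection{$L^2$ and scale invariant data: earlier results}
The first case of the conjecture was settled in \cite{IT1}, for small $L^2$ data and bounded symbols which are smooth on the unit scale. That paper introduced the method of corrected density-flux identities and frequency localized interaction Morawetz estimates. In \cite{IT4} the method was extended to general dispersion relations and, for certain growing symbols, to critical Sobolev spaces.

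\subsection{$H^s$ data, $-\frac12<s<0$: the main theorem}
The hypotheses of \cite{IMT} are as follows.
\begin{itemize}
\item[(H1s)] For every multi-index $\alpha$,
\begin{equation}\label{reg}
|\partial^\alpha c|\le c_\alpha\la\xi_1\ra^{-\alpha_1}\la\xi_2\ra^{-\alpha_2}\la\xi_3\ra^{-\alpha_3}.
\end{equation}
Moreover, in the region $|\xi_1-\xi_2+\xi_3|\ll|\xi_3|\ll|\xi_1|\sim|\xi_2|$,
\begin{equation}\label{extra}
|\partial^\alpha c|\le c_\alpha\la\xi_1\ra^{-\alpha_1-\alpha_3/2}\la\xi_2\ra^{-\alpha_2}\la\xi_3\ra^{-\alpha_3/2}.
\end{equation}
\item[(H2s)] $c(\xi,\xi,\xi)$ is real for all $\xi$.
\item[(H3)] $c(\xi,\xi,\xi)\ge c_0>0$ for all $\xi$.
\end{itemize}
Fix $\mathfrak c>1$. Let $(\Delta_j)_{j\ge0}$ be an inhomogeneous Littlewood--Paley decomposition, with $\Delta_j$ localized to $\mathfrak c^{j-1}\le|\xi|\le\mathfrak c^{j+1}$ for $j\ge1$. Put
\[
T_fg=\sum_{j\le k-4}\Delta_jf\,\Delta_kg,\qquad \Pi(f,g)=\sum_{|j-k|\le3}\Delta_jf\,\Delta_kg.
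\]

\begin{theorem}[\cite{IMT}]\label{t:main}
Assume (H1s), (H2s), (H3), and let $-\frac12<s<0$. There is $\epsilon_0>0$, depending only on $s$ and $c$, such that for every $u_0\in L^2$ with $\|u_0\|_{H^s}\le\epsilon\le\epsilon_0$ the problem \eqref{nls} has a unique global solution. It satisfies
\begin{equation}\label{main1}
\|u\|_{L^\infty_tH^s_x}\lesssim\epsilon,\qquad
\|\la D\ra^{-\frac{1-4s}6}u\|_{L^6_{t,x}}\lesssim\epsilon^{2/3},
\end{equation}
and, for each $\delta_0>0$ and with a constant depending on $\delta_0$,
\begin{equation}\label{main2}
\|\partial_xT_{\la D\ra^{s-\delta_0}\bar u}\la D\ra^{s-\frac12}u\|_{L^2_{t,x}}
+\|\partial_x\Pi(\la D\ra^{s-\frac14}u,\la D\ra^{s-\frac14}\bar u)\|_{L^2_{t,x}}\lesssim\epsilon^2.
\end{equation}
\end{theorem}

Uniqueness holds among all $C_tL^2_x$ solutions whose nonlinearity lies in $L^1_tL^2_x$ locally in time. This is also the space in which the local theory of \cite{IMT} places the nonlinearity.

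\subsection{Further discussion}
The main difficulty is the transfer of mass from high to low frequencies, which bilinear estimates fail to control when $s<-\frac13$. In \cite{IMT} it is removed by an implicit normal form of order $2N+1$, where $s>-\frac N{2N+1}$. This requires two hierarchies of multilinear corrections, a fixed point argument, a Neumann series, and cancellations in sums over ordered partitions. None of these appears below. The proof has four ingredients, and the first is the main new one.

\medskip
\emph{1. A scalar gauge.}
When the output frequency $L$ is low, $\xi_3$ is close to $\xi_2-\xi_1$. Making this substitution in the symbol, as is also done in \cite{IMT}, turns the harmful interaction into multiplication of $u$ by a scalar potential $U$. The error is an $x$-derivative. We write $U=ij+\rho_x$ to leading order, where $(\rho,j)$ is an almost conserved density-flux pair, and solve
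\begin{equation}\label{ode}
w_x+(L+\rho)w=u.
\end{equation}
An exact identity, \eqref{key}, shows that $Uu$ drops out of the equation for $w$. No further correction is needed.

Gauge transformations are a classical tool \cite{HO,Tao}, and one is used in \cite{CCR} to remove high to low interactions for KdV. Equation \eqref{ode} imitates the Riccati form $w_x+Lw+\frac12\bar uw^2=u$ of the Zakharov--Shabat spectral problem \cite{ZS}; related variables appear in \cite{HGKV}. We do not use integrability.

\medskip
\emph{2. Induction on the frequency.}
As in \cite{IMT}, the correction is built from corrected variables, and higher order errors are measured in $L^1_{t,x}$. Our $\rho$ involves only corrected variables of frequency above $L$. It is therefore defined explicitly, by descending induction on $L$.

\medskip
\emph{3. A monotone frequency envelope.}
Since $s<0$, we may use a nondecreasing frequency envelope in the sense of \cite{Tao}. It is coarser than the envelopes of \cite{IMT}, but sufficient for Theorem~\ref{t:main}. Low frequency factors then obey the bounds of high frequency ones, and $s>-\frac12$ absorbs all logarithms. This removes most case distinctions.

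\medskip
\emph{4. Density-flux identities and interaction Morawetz estimates.}
The quartic corrections, the division lemma and the bootstrap of translated bilinear bounds come from \cite{IT1,IMT}, which build on \cite{CKSTT,PV}. We prove the versions that we need.

\subsection{An outline of the paper}
Sections~\ref{s:not} and \ref{s:local} contain notation and the local theory. Sections~\ref{s:df} and \ref{s:mor} contain the algebra for balanced interactions. The bootstrap is stated in Section~\ref{s:boot}, and the gauge is constructed in Section~\ref{s:gauge}. We close the bootstrap in Section~\ref{s:close} and sum over frequencies in Section~\ref{s:global}.

\section{Notations and preliminaries}\label{s:not}

We write $\cS=i\partial_t+\partial_x^2$, and $\|\cdot\|_p$ for the norm of $L^p([0,T]\times\R)$. Translates are denoted by $f^y=f(t,x+y)$. All bounds are uniform in translations and in $T$. We fix
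\[
A=2^{10},\qquad\kappa=2^{-7}.
\]

\subsection{Littlewood--Paley decomposition and the frequency envelope}
The letters $H,L,M,N$ range over $1,2,4,\dots$. Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $\chi_\lambda=\chi(\cdot/\lambda)$. The projection $P_N$ has symbol $p_1=\chi$ or $p_N=\chi_N-\chi_{N/2}$. It is supported in $I_1=[-2,2]$ or $I_N=\{N/2\le|\xi|\le2N\}$, respectively. We write $u_N=P_Nu$, $u_{\le N}=P_{\le N}u$, and so on. For $N\ge2$, $u_N^\pm$ are the positive and negative frequency parts of $u_N$. For any family $(f_M)$ we put $f_{\sim N}=\sum_{N/4\le M\le4N}f_M$.

We may assume $u_0\ne0$. Fix $\sigma\in(-s,\frac12)$ and set
\[
a_N=\big\|\min\{1,(N/|\xi|)^\sigma\}\,\hat u_0\big\|_{L^2},\qquad b_N=N^{-1/2}a_N.
\]
Since $s<0<s+\sigma$, we have $\sum_NN^{2s}\min\{1,(N/|\xi|)^{2\sigma}\}\lesssim\la\xi\ra^{2s}$. Hence, for $M\le N$,
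\begin{equation}\label{env}
0<a_M\le a_N\le\|u_0\|_{L^2},\qquad b_N\le(M/N)^{\frac12-\sigma}b_M\lesssim\epsilon,\qquad\sum_NN^{2s}a_N^2\lesssim\epsilon^2.
\end{equation}

The constants in $\lesssim$ depend only on $s$ and $c$. We write
\[
X\lesssim_NY\quad\text{if}\quad X\le C'(1+\log N)^{C'}Y,
\]
where $C'$ may also depend on the bootstrap constant $\Lambda$ of Section~\ref{s:boot}. Thus $\lesssim_1$ allows dependence on $\Lambda$ but no logarithms. We use two consequences of \eqref{env} throughout. For fixed $\delta>0$:
\begin{itemize}
\item if $X_H\lesssim_Hb_H^\delta$, then $\sum_{H\ge L}X_H\lesssim_Lb_L^\delta$;
\item if $X\lesssim_Nb_N^\delta Y$, then $X\le Y$, once $\epsilon$ is small in terms of $\Lambda$.
\end{itemize}

\subsection{Multilinear forms and symbols}
A symbol $Q(\xi_1,\dots,\xi_k)$ defines a form $Q(f_1,\bar f_2,f_3,\dots)$, which sends the inputs $f_j=e^{ix\xi_j}$ to $Q(\xi_1,\dots,\xi_k)e^{ix(\xi_1-\xi_2+\cdots)}$. We write $Q(f)$ when all the inputs equal $f$.

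If $Q$ is the Fourier transform of a finite measure, let $[Q]$ be the total variation of that measure. The form is then a superposition, of total weight $[Q]$, of products $f_1^{y_1}\bar f_2^{y_2}\cdots$, and we always estimate it in this way. The norm $[\,\cdot\,]$ is submultiplicative and does not increase under linear substitutions.

If $Q$ is supported in $|\xi_j|\lesssim N_j$ and $|\partial^\alpha Q|\le C_\alpha\mu\prod N_j^{-\alpha_j}$ for all $\alpha$, then $[Q]\lesssim\mu$, by integration by parts. When all $N_j$ equal $N$ we write $Q\in S_N(\mu)$. Summing over dyadic boxes, \eqref{reg} gives
\[
[c\,\chi_N(\xi_1)\chi_N(\xi_2)\chi_N(\xi_3)]\lesssim_N1.
\]

\section{Local well-posedness}\label{s:local}

Let $X_T$ be the space of $u\in C([0,T];L^2)$ for which $\|u\|_{X_T}=\|u(0)\|_{L^2}+\|\cS u\|_{L^1_tL^2_x}$ is finite.

\begin{proposition}\label{p:local}
If $f,g,h$ have norm at most $1$ in $X_T$, then
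\begin{equation}\label{lin}
\|f\|_{L^\infty_tL^2_x}+\|f\|_6+\||D|^{1/2}(f\bar g)\|_2+\|C(f,\bar g,h)\|_2\lesssim1.
\end{equation}
For every $u_0\in L^2$, \eqref{nls} has a unique solution in $X_T$, where $T>0$ depends only on $\|u_0\|_{L^2}$.
\end{proposition}

\begin{proof}
For free waves $f=e^{it\partial_x^2}f_0$ and $g=e^{it\partial_x^2}g_0$, the estimates of Strichartz \cite{Str} and Ozawa--Tsutsumi \cite{OT} state that
\begin{equation}\label{free}
\|f\|_{L^6(\R^2)}\lesssim\|f_0\|_{L^2},\qquad\||D|^{1/2}(f\bar g)\|_{L^2(\R^2)}\lesssim\|f_0\|_{L^2}\|g_0\|_{L^2}.
\end{equation}
For free waves $f,g,h$, the modulus of the space-time Fourier transform of $C(f,\bar g,h)$ can only increase if we replace $c$ by $\sup|c|$ and $\hat f_0,\hat g_0,\hat h_0$ by their moduli. Plancherel's theorem and the $L^6$ bound therefore give the trilinear estimate.

By Duhamel's formula, each element of $X_T$ is a superposition of free waves multiplied by cutoffs $1_{t\ge t'}$, of total weight equal to its norm. This proves \eqref{lin}. Hence $\|C(f,\bar g,h)\|_{L^1_tL^2_x}\lesssim T^{1/2}$, and the contraction principle applies.
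\end{proof}

\section{Density-flux identities}\label{s:df}

For a bilinear symbol $K$ put $K'=(\xi_1+\xi_2)K$. Since $\xi_1^2-\xi_2^2=(\xi_1-\xi_2)(\xi_1+\xi_2)$,
\begin{equation}\label{df}
\partial_tK(v)+\partial_xK'(v)=-iK(\cS v,\bar v)+iK(v,\overline{\cS v}).
\end{equation}
The part of the nonlinearity that will survive the gauge transformation is
\[
\Cl(u)=\sum_NP_NC(u_{\le AN},\bar u,u_{\le AN}).
\]
Call $K$ \emph{narrow at frequency $N$} if $K\in S_N(1)$ and, on its support, $\operatorname{dist}(\xi_1,I_N)\le\kappa N$ and $|\xi_1-\xi_2|\le\kappa N$. For quartic forms we use the symbols
\begin{gather*}
\eta=\xi_1-\xi_2+\xi_3-\xi_4,\qquad\Omega=\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2,\\
n=(\xi_1-\xi_2)(\xi_4-\xi_3)+(\xi_1-\xi_4)(\xi_2-\xi_3).
\end{gather*}
Here $i\eta$ represents $\partial_x$, and $-i\Omega$ represents $\partial_t$ on free waves. The factor $n$ produces two factors of the type $\partial_x(u\bar u^y)$.

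\begin{lemma}\label{l:div}
Let $K$ be narrow at frequency $N$. There are quartic symbols $B_K\in S_N(N^{-2})$, $R_K\in S_N(N^{-1})$ and $Y$, linear in $K$, such that
\[
-iK(\Cl(u),\bar u)+iK(u,\overline{\Cl(u)})=(i\Omega B_K-i\eta R_K+nY)(u).
\]
On the supports of $B_K$ and $R_K$ all $\xi_j$ lie within $N/8$ of $I_N$. The symbol $Y$ is supported in $|\xi_j|\lesssim N$, and $[Y]\lesssim_NN^{-2}$. Finally, $d_K(\xi)=(R_K-2\xi B_K)(\xi,\xi,\xi,\xi)$ satisfies
\begin{equation}\label{diag}
d_{K'}(\xi)-2\xi d_K(\xi)=K(\xi,\xi)\,c(\xi,\xi,\xi).
\end{equation}
\end{lemma}

\begin{proof}
The left side is $Q(u)$, where
\[
iQ=K(\xi_4+\eta,\xi_4)\,\Cl(\xi_1,\xi_2,\xi_3)-K(\xi_1,\xi_1-\eta)\,\overline{\Cl(\xi_2,\xi_3,\xi_4)}.
\]
We have $[Q]\lesssim_N1$, and $|\eta|\le\kappa N$, $|\xi_j|\lesssim N$ on the support of $Q$. Use the coordinates $\xi=\frac14\sum\xi_j$, $\eta$, $\alpha=\xi_1-\xi_3$, $\beta=\xi_2-\xi_4$. Then
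\begin{equation}\label{coord}
2n=\alpha^2+\beta^2-\eta^2,\qquad2\Omega=\alpha^2-\beta^2+4\xi\eta.
\end{equation}
Let $\theta=\chi((\alpha^2+\beta^2)/(2\kappa N)^2)$. On the support of $(1-\theta)Q$ we have $n\gtrsim N^2$, so this part goes into $nY$.

On the support of $\theta Q$ all $\xi_j$ lie within $N/16$ of $I_N$, and the symbol $\Cl$ equals $c$. Thus $\theta Q\in S_N(1)$. Symmetrizing in $\xi_1,\xi_3$ and in $\xi_2,\xi_4$ makes it even in $\alpha$ and in $\beta$. By (H2s) it vanishes when $\eta=\alpha=\beta=0$. Taylor's formula, followed by multiplication by a cutoff, writes it as
\[
\eta Q_1+\alpha^2Q_2+\beta^2Q_3,\qquad Q_1\in S_N(N^{-1}),\quad Q_2,Q_3\in S_N(N^{-2}),
\]
with the required supports. Solving \eqref{coord} for $\alpha^2$ and $\beta^2$ gives the decomposition.

On $\alpha=\beta=0$ the decomposition reads $iQ=\eta\,d_K(\xi)+O(\eta^2)$. There, passing from $K$ to $K'$ multiplies the two terms of $iQ$ by $2\xi+\eta/2$ and $2\xi-\eta/2$, respectively. This gives \eqref{diag}.
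\end{proof}

\section{Interaction Morawetz identities}\label{s:mor}

We use the interaction Morawetz inequality in the form of a div-curl lemma, as in \cite{WZ}.

\begin{lemma}\label{l:dc}
Let $\partial_t\rho_k+\partial_xj_k=F_k$ for $k=1,2$, with $\rho_k\in C_tL^1_x$, $j_k\in L^\infty_tW^{1,1}_x$ and $F_k\in L^1$. Then
\[
\Big|\int_0^T\!\!\int(\rho_1j_2-j_1\rho_2)\,dx\,dt\Big|\le2\prod_{k=1}^2\big(\|\rho_k\|_{L^\infty_tL^1_x}+\|F_k\|_1\big).
\]
\end{lemma}

\begin{proof}
Integrate in time the identity
\[
\frac d{dt}\iint_{x>y}\rho_1(x)\rho_2(y)=\int(j_1\rho_2-\rho_1j_2)+\iint_{x>y}\big(F_1(x)\rho_2(y)+\rho_1(x)F_2(y)\big).\qedhere
\]
\end{proof}

A \emph{bump at frequency $N$} is a symbol $p=\pi^3$, where $\pi\in S_N(1)$ is real and is supported in an interval of length $\kappa N$ meeting $I_N$. Then $K=p(\xi_1)p(\xi_2)$ and $K'/N$ are narrow. The corrected mass and momentum pairs are
\begin{equation}\label{pairs}
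(K+B_K,\ K'+R_K)(v),\qquad(K'+B_{K'},\ K''+R_{K'})(v).
\end{equation}
Take a second bump $\tilde p$, at frequency $M\le N$, and a second function $\tilde v$. Form $\int(\rho_1j_2-j_1\rho_2)\,dx$ from the mass pair of $(p,v)$ and the momentum pair of $(\tilde p,\tilde v)$, and add the same expression with the roles exchanged. Call the result $\bJ$, and split it by degree as $\bJ=\bJ^4+\bJ^6+\bJ^8$.

\begin{lemma}\label{l:J}
\emph{(i)} $\bJ^4=4\|\partial_x(p(D)v\,\overline{\tilde p(D)\tilde v})\|_{L^2_x}^2$.

\emph{(ii)} $\bJ^6+\bJ^8$ is a sum of integrals of forms of degrees $(2,4)$, $(4,2)$, $(4,4)$ in $(v,\tilde v)$. Their weights are $O(N^2/M^2)$, $O(1)$, $O(M^{-2})$, respectively.

\emph{(iii)} Let $(\tilde p,\tilde v)=(p,v)$ and $\lambda(\xi)=\pi(\xi)^2c(\xi,\xi,\xi)^{1/6}$. Then
\[
\bJ^6=2\|\lambda(D)v\|_{L^6_x}^6+\sum_{k=1}^5\int\big((\xi_k-\xi_{k+1})Y_k\big)(v)\,dx,\qquad Y_k\in S_N(N^{-1}).
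\]
\end{lemma}

\begin{proof}
With $\phi=p(D)v$ we have $K(v)=|\phi|^2$, $K'(v)=2\Im(\bar\phi\phi_x)$ and $K''(v)=4|\phi_x|^2-\partial_x^2|\phi|^2$. One integration by parts gives (i). Part (ii) follows from the symbol sizes in Lemma~\ref{l:div}.

In (iii), the symbol of $\bJ^6$ lies in $S_N(1)$. By \eqref{diag}, its value when all six frequencies equal $\xi$ is $2p^2(d_{K'}-2\xi d_K)=2\lambda^6$. By (H3), $\lambda\in S_N(1)$. Subtract $2\prod_k\lambda(\xi_k)$ and apply Taylor's formula.
\end{proof}

\section{Frequency envelopes and the bootstrap argument}\label{s:boot}

We propagate the following bounds, for all $M\le N$ and all $y$:
\begin{equation}\label{boot}
\|u_N\|_{L^\infty_tL^2_x}\le\Lambda a_N,\qquad
\|u_N\|_6\le\Lambda N^{1/2}b_N^{2/3},\qquad
\|\partial_x(u_N\bar u_M^y)\|_2\le\Lambda Nb_Na_M.
\end{equation}

\begin{theorem}\label{t:boot}
There is $\Lambda_0=\Lambda_0(s,c)$ with the following property. Let $\Lambda\ge1$, and let $\epsilon$ be small in terms of $\Lambda,s,c$. If a solution $u\in X_T$ satisfies \eqref{boot}, then it satisfies \eqref{boot} with $\Lambda_0$ in place of $\Lambda$, and $\|u\|_{L^\infty_tL^2_x}\le\Lambda_0\|u_0\|_{L^2}$.
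\end{theorem}

We first show that this yields a global solution obeying \eqref{boot}. For $T$ below the maximal existence time, let $\Lambda(T)$ be the best constant in \eqref{boot}. For fixed $M,N$ the best constant is continuous in $T$. It tends to zero as $N\to\infty$, uniformly in $M$ and locally uniformly in $T$. This follows from \eqref{lin}, because $\|u_N\|_{X_T}\to0$ and $a_N\ge a_M\ge a_1>0$. So $\Lambda(T)$ is finite and continuous.

We may assume $\Lambda(0)\le\Lambda_0$. Theorem~\ref{t:boot} with $\Lambda=2\Lambda_0$ then gives $\Lambda(T)\le\Lambda_0$ for all $T$. The $L^2$ bound and Proposition~\ref{p:local} show that $u$ is global forward in time. For negative times, consider $\bar u(-t,x)$, which solves an equation of the same class.

In the next two sections we assume \eqref{boot} and prove Theorem~\ref{t:boot}.

\section{Unbalanced interactions and the gauge transformation}\label{s:gauge}

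We shall split $u_L=v_L+r_L$, where $r_L$ is small and $v_L$ solves a better equation. Once $v_N$ is known for $N\ge H/4$, define
\[
m_H=\sum_{H/4\le N\le4H}(|u_N|+|v_N|),\qquad
\|f\|_{G_H}=\sup\Big\{\|f\psi\|_1:\ \sup_y\|m_H^y\psi\|_2\le1\Big\}.
\]
This norm is translation invariant and monotone in $|f|$. It measures terms containing a factor of frequency $H$, since $\|m_H^yg\|_{G_H}\le\|g\|_2$.

\begin{theorem}\label{t:gauge}
For each $L$ we have $u_L=v_L+r_L$, where $v_L,r_L\in W^{1,1}_tL^2_x$ have frequencies in $I_L$, and
\begin{gather}
\|r_L\|_{L^\infty_tL^1_x}+L\|r_L\|_{3/2}\le b_L^{3/2},\label{r1}\\
\|r_Lu_N^y\|_2\le b_L^{1/2}a_Lb_N\quad\text{for all }N,\label{r2}\\
\|r_L(u_N^\pm)^y(u_{N'}^\mp)^{y'}\|_1\le b_N^2\quad\text{for }2\le N/4\le N'\le4N.\label{r3}
\end{gather}
Moreover $\cS v_L=P_L\Cl(u)+f_L$, where
\begin{equation}\label{f}
f_L=f_L^0+\sum_{H\ge AL}f_L^H,\qquad\|f_L^0\|_1\le b_L^{3/2},\qquad\|f_L^H\|_{G_H}\le b_H^{-1/6}a_L.
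\end{equation}
\end{theorem}

The proof is by descending induction on $L$. Each bound will be obtained with a spare power of $b_L$ or $b_H$, which absorbs the constants and logarithms. Thus no constants accumulate in the induction.

\subsection{Bounds at frequencies already treated}
In this subsection $v_N,r_N$ appear only at frequencies where Theorem~\ref{t:gauge} is known. By \eqref{r1}, Bernstein's inequality and interpolation,
\begin{equation}\label{rp}
\|r_N\|_p\lesssim N^{1-3/p}b_N^{3/2}\quad(\tfrac32\le p\le\infty),\qquad\|r_N\|_{L^\infty_tL^2_x}\lesssim a_Nb_N^{1/2}.
\end{equation}
It follows that
\begin{equation}\label{transfer}
\text{the bounds \eqref{boot} hold with constant $1$ if at least one $u$ is replaced by $r$.}
\end{equation}
For the bilinear bound with high factor $r_N$, put $r_N$ in $L^2$ and the low factor in $L^\infty$. This gives $\lesssim_1Nb_N^{3/2}a_M$. For the pair $u_N,r_M$ use \eqref{r2}.

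Call a translate of $u_N$ or $v_N$ a \emph{wave of frequency $N$}. Waves $\varphi_N,\psi_M$ with $M\le N$ satisfy
\begin{equation}\label{wave}
\begin{gathered}
\|\varphi_N\|_{L^\infty_tL^2_x}\lesssim_1a_N,\qquad\|\varphi_N\|_\infty\lesssim_1Nb_N,\qquad\|\varphi_N\|_6\lesssim_1N^{1/2}b_N^{2/3},\\
\|\partial_x(\varphi_N\bar\psi_M)\|_2\lesssim_1Nb_Na_M.
\end{gathered}
\end{equation}
The right sides increase with $N$ and $M$. So sums of waves over frequencies $O(N)$ and $O(M)$ obey the same bounds, with $\lesssim_N$. For instance, let $q$ be a quartic form of weight $1$ in waves of frequencies $O(N)$. By the Leibniz rule $\partial_x$ falls on a pair $\varphi\bar\psi$, so
\begin{equation}\label{quartic}
\|q\|_{3/2}\lesssim_NN^2b_N^2,\qquad\|\partial_xq\|_{6/5}\lesssim_NN^{5/2}b_N^2.
\end{equation}

If $M\le N/8$, then $\varphi_N\bar\psi_M$ has frequency comparable to $N$, whence
\begin{equation}\label{sep}
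\|\varphi_N\psi_M\|_2\lesssim_1b_Na_M.
\end{equation}
From this and the $L^6$ bound for $m_H$ we get
\begin{equation}\label{G}
\|f\psi_M\|_1\lesssim_1b_Ha_M\|f\|_{G_H}\quad(M\le H/32),\qquad\|f\|_{3/2}\lesssim_1H^{1/2}b_H^{2/3}\|f\|_{G_H}.
\end{equation}

\begin{lemma}\label{l:cons}
Let $K$ be narrow at frequency $N$, and let $v=v_{\sim N}$. Then
\[
\partial_t(K+B_K)(v)+\partial_x(K'+R_K)(v)=F,\qquad\|F\|_1\lesssim_Na_N^2b_N^{1/2}.
\]
\end{lemma}

\begin{proof}
At the frequencies seen by $K,B_K,R_K$ we have $v=u-r_{\sim N}$ and $\cS v=\Cl(u)+f_{\sim N}$. By \eqref{df} and Lemma~\ref{l:div}, $F$ consists of four kinds of terms.

First, there are terms containing $f_{\sim N}$. By \eqref{f} and \eqref{G},
\[
\|f_{\sim N}v^y\|_1\lesssim_1Nb_N^{5/2}+\sum_{H\ge AN/4}b_H^{5/6}a_N^2\lesssim a_N^2b_N^{1/2}.
\]
The terms of this kind coming from $B_K$ carry the additional factor $N^{-2}\|v\|_\infty^2\lesssim_11$.

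Second, there are quartic errors from exchanging $u$ and $v$. They contain $r_{\sim N}$, which we put in $L^2$, with the other factors in $L^6$. They contribute $\lesssim_Na_N^2b_N^{3/2}$.

Third, $(nY)(u)$ contributes $\lesssim_NN^{-2}(Nb_Na_N)^2=a_N^2b_N^2$.

Fourth, $B_K$ with $\Cl(u)$ in one entry contributes $\lesssim_NN^{-2}N^3b_N^4=a_N^2b_N^2$, by the $L^6$ bounds.
\end{proof}

\subsection{High to low interactions}
Define the symbols
\[
C_H=c\cdot p_H(\xi_1)(2\chi_H-p_H)(\xi_3),\qquad U_H(\xi_1,\xi_2)=C_H(\xi_1,\xi_2,\xi_2-\xi_1).
\]
By the symmetry of $c$, we have $\sum_{H\le N}C_H(u)=C(u_{\le N},\bar u,u_{\le N})$. In this subsection $\xi_4=\xi_1-\xi_2+\xi_3$ denotes the output frequency.

If $\xi_1\in I_H$, $H>A$ and $|\xi_4|\le H/A$, then $|\xi_3-\xi_2|\sim H$, so we can divide a symbol by $\xi_3-\xi_2$. Hence, for a trilinear symbol $Q$ supported in $\xi_1\in I_H$ and for $\varphi=u_{\sim H}$ or $v_{\sim H}$,
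\begin{equation}\label{trans}
\|P_{<H/A}Q(\varphi,\bar g,h)\|_{G_H}\lesssim H^{-1}[Q]\sup_y\|\partial_x(\bar gh^y)\|_2.
\end{equation}

The next lemma says that $C_H$ is multiplication by a potential, up to a derivative. It is the only place where \eqref{extra} is used.

\begin{lemma}\label{l:sym}
Let $H>A$ and $M\le4H$. In the region $|\xi_4|\le H/A$, $\xi_3\in I_M$, we have $C_H-U_H=\xi_4Q$, where $Q$ is supported in $\xi_1\in I_H$ and $[Q]\lesssim_H(HM)^{-1/2}$.
\end{lemma}

\begin{proof}
All frequencies involved are $O(H)$, and we insert cutoffs accordingly. Split $C_H=C^{lo}+C^{hi}$, with $C^{lo}=C_H\chi_{\kappa H/4}(\xi_3)$. Note that $\xi_2-\xi_1=\xi_3-\xi_4$. The contribution of $C^{hi}$ is
\[
\xi_4\int_0^1\partial_3C^{hi}(\xi_1,\xi_2,\xi_3-\theta\xi_4)\,d\theta.
\]
By \eqref{reg} the integral has weight $\lesssim_HH^{-1}$, which suffices.

Next let $\tau(\xi_1,\zeta)=C^{lo}(\xi_1,\xi_1+\zeta,\zeta)$. Apply the same argument to $C^{lo}$ in its second variable, which has size $H$. It shows that $C^{lo}-\tau(\xi_1,\xi_3)$ is $\xi_4$ times a symbol of weight $\lesssim_HH^{-1}$. We are left with $\tau(\xi_1,\xi_3)-\tau(\xi_1,\xi_3-\xi_4)$.

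By \eqref{extra} for $|\zeta|\ll H$, and by \eqref{reg} otherwise,
\[
|\partial_{\xi_1}^j\partial_\zeta^k\tau|\lesssim H^{-j}(H\la\zeta\ra)^{-k/2}.
\]
Therefore the symbols $\tau_N=(\tau(\xi_1,\zeta)-\tau(\xi_1,0))p_N(\zeta)$, $N\le16H$, satisfy
\[
[\tau_N]\lesssim(N/H)^{1/2},\qquad[\partial_\zeta\tau_N]\lesssim(HN)^{-1/2}.
\]
Consider $\tau_N(\xi_1,\xi_3)-\tau_N(\xi_1,\xi_3-\xi_4)$. For $N>M/8$, the fundamental theorem of calculus writes it as $\xi_4$ times a symbol of weight $O((HN)^{-1/2})$. For $N\le M/8$, the first term vanishes and the second forces $|\xi_4|\sim M$. Division by $\xi_4$ then gives weight $O(M^{-1}(N/H)^{1/2})$. Summing over $N$ proves the lemma.
\end{proof}

\subsection{The density}
Choose $H_0$ with $\|u_0\|_{L^2}\le a_1\log H_0$. No constant will depend on $H_0$. Fix $L$ and put
\[
\cH=\{H:\ A^3L\le H\le H_0\}.
\]
By \eqref{env},
\begin{equation}\label{outside}
a_H\lesssim_Ha_L\qquad\text{for }H\notin\cH.
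\end{equation}
For $L>H_0$ the set $\cH$ is empty. The construction below then gives $v_L=u_L$ and uses no inductive hypothesis, which starts the induction. So assume Theorem~\ref{t:gauge} at all frequencies above $L$, and put $V=\sum_{M>L}v_M$. For $H\in\cH$ let
\[
K_H=\frac{U_H}{2i\xi_1}.
\]
This symbol is supported in $\xi_1\in I_H$, $|\xi_1-\xi_2|\le2H$, and $[K_H]\lesssim_HH^{-1}$.

\begin{lemma}\label{l:rho}
There are quartic forms $B_H,R_H$ in $v_{\sim H}$, of weights $\lesssim_HH^{-3}$ and $\lesssim_HH^{-2}$, such that $\rho_H=K_H(V)+B_H$ and $j_H=K_H'(V)+R_H$ satisfy
\[
\partial_t\rho_H+\partial_xj_H=F_H+E_H.
\]
Here $E_H$ has frequencies in $\kappa H/4\le|\xi|\le2H$, and
\[
\|F_H\|_1\lesssim_Hb_H,\qquad\|E_H\|_{6/5}\lesssim_HH^{1/2}b_H^2,\qquad\|E_H\|_{3/2}\lesssim_HHb_H^2.
\]
\end{lemma}

\begin{proof}
The splitting of $C_H$ in Lemma~\ref{l:sym} gives $K_H=K^{lo}+K^{hi}$, where $K^{lo}=\tau(\xi_1,\xi_2-\xi_1)/(2i\xi_1)$. Apply Fourier inversion in $\zeta$ to each dyadic piece of $\tau$, and multiply by $\chi_{\kappa H/2}(\xi_1-\xi_2)$. This yields
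\[
K^{lo}=\int\omega(y)e^{iy(\xi_1-\xi_2)}K_y\,dy,\qquad\omega(y)=H^{-1}\sum_{N\le H}N(1+N|y|)^{-2},
\]
where the $K_y$ are uniformly narrow at frequency $H$ and $\int\omega\lesssim_HH^{-1}$. The exponential is a translation of the output. Applying Lemma~\ref{l:cons} to $K_y$ and integrating in $y$ produces $B_H$, $R_H$ and a contribution $\lesssim_Hb_H^2$ to $\|F_H\|_1$.

For $K^{hi}$ we use \eqref{df} without corrections. The source has the frequency support claimed for $E_H$. It is a superposition, of weight $\lesssim_HH^{-1}$, of products of $\cS v_M$ and a wave, one of them conjugated and both of frequency at most $4H$.

Put the terms with $f_M^0$, and those with $f_M^{H'}$ for $H'\ge128H$, into $F_H$. By \eqref{f}, \eqref{wave} and \eqref{G} they contribute $\lesssim_Hb_H+b_H^2\sum_{H'}b_{H'}^{5/6}$.

Put the rest into $E_H$. For $H'<128H$ we have
\[
\|f_M^{H'}\|_{3/2}\lesssim_1(H'b_{H'})^{1/2}a_M\lesssim Hb_H^{3/2},
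\]
and we place the wave in $L^6$ or $L^\infty$. For the terms with $P_M\Cl(u)$ we use \eqref{quartic} and the fact that the output frequency is comparable to $H$.
\end{proof}

Bounding two entries of $B_H$ in $L^\infty$, we see that
\begin{equation}\label{major}
\begin{gathered}
|\rho_H|\text{ is at most a superposition, of weight $\lesssim_HH^{-1}$,}\\
\text{of products }m_H^y|\varphi_N|\text{ with $\varphi_N$ a wave and }N\le4H.
\end{gathered}
\end{equation}
Together with \eqref{wave} and the Leibniz rule, this gives
\begin{equation}\label{rho}
\|\rho_H\|_{L^\infty_tL^1_x}\lesssim_Hb_H^2,\quad\|\rho_H\|_3\lesssim_Hb_H^{4/3},\quad\|\rho_H\|_6\lesssim_Ha_H,\quad\|\partial_x\rho_H\|_2\lesssim_Ha_Hb_H.
\end{equation}
Let $\rho,j,F,E$ be the sums over $H\in\cH$. Then $\|\rho\|_{L^\infty_tL^1_x}+\|\rho\|_3\le b_L\le1$.

\subsection{The gauge}
Let $\cR=(\partial_x+L)^{-1}$, which is convolution with $e^{-Lx}1_{x>0}$. The operator $\cL=\partial_x+L+\rho$ has the inverse
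\[
\cL^{-1}h(x)=\int_{-\infty}^x\exp\Big(-L(x-x')-\int_{x'}^x\rho\Big)h(x')\,dx',\qquad|\cL^{-1}h|\lesssim\cR|h|.
\]
Set $\Gamma=(\partial_x+L)\cL^{-1}$, and define
\[
w=\cL^{-1}u,\qquad v_L=P_L\Gamma u=P_L(\partial_x+L)w,\qquad r_L=P_L(\rho w).
\]
The function $\rho$ has bounded frequencies and lies in $W^{1,1}_tL^1_x$. So $w\in C_tH^1_x\cap W^{1,1}_tH^{-1}_x$ and $r_L\in W^{1,1}_tL^2_x$, and the following computation is valid in $L^1_tH^{-2}_x$.

Apply $\cS$ to $u=\cL w$, and substitute $w_x=u-(L+\rho)w$ and $\rho_t=-j_x+F+E$:
\begin{align*}
C(u,\bar u,u)&=\cL\cS w+(i\rho_t+\rho_{xx})w+2\rho_xw_x\\
&=\cL\cS w+W_xw+2\rho_xu+i(F+E)w,\qquad W:=-ij+\rho_x-2L\rho-\rho^2.
\end{align*}
Since $W_xw=\cL(Ww)-Wu$, we obtain the main identity
\begin{equation}\label{key}
\cS v_L=-(\partial_x+L)P_L(Ww)+P_L\Gamma\big(C(u,\bar u,u)+(W-2\rho_x)u-i(F+E)w\big).
\end{equation}

The symbol $K_H$ was chosen so that $iK_H'+i(\xi_1-\xi_2)K_H=U_H$. Hence
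\begin{equation}\label{W}
W=\sum_{H\in\cH}W_H,\qquad W_H-2\partial_x\rho_H=-U_H(V)-2LK_H(V)+Z_H,
\end{equation}
where the terms of degree at least four are
\[
Z_H=-iR_H-(\partial_x+2L)B_H-\rho_H^2-2\rho_H\sum_{H'\in\cH,\,H'<H}\rho_{H'}.
\]
They satisfy
\begin{equation}\label{Z}
\|Z_H\|_{G_H}\lesssim_HH^{-1/2}b_L^2,\qquad\|\partial_xZ_H\|_{6/5}\lesssim_HH^{1/2}b_H^2,
\end{equation}
and so do $HB_H$ and $\partial_xB_H$. For the quartic forms, which have weight $\lesssim_HH^{-2}$, use three $L^6$ bounds for the first estimate and \eqref{quartic} for the second. For $\rho_H\rho_{H'}$ with $H'\le H$, \eqref{major} and \eqref{rho} bound the first norm by $H^{-1/2}b_H^{2/3}b_{H'}^{4/3}$. The Leibniz rule and \eqref{rho} bound the second by $a_Hb_H+b_H^{4/3}a_{H'}$.

We need three properties of $\Gamma$. First, $|P_L\Gamma h|$ is at most the convolution of $|h|$ with a fixed kernel of mass $O(1)$. So $P_L\Gamma$ is bounded on $L^1$ and on each $G_H$. Second, the resolvent identity gives
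\begin{equation}\label{res}
P_L\Gamma h=P_Lh-P_L\Gamma(\rho\,\cR h).
\end{equation}
Third, if $h$ has frequencies in $I_M$ with $M\ge16L$, then
\begin{equation}\label{osc}
\|P_L\Gamma(gh)\|_1\lesssim\|g_{>M/8}h\|_1+M^{-1}\|g_{\le M/8}h\|_{3/2}.
\end{equation}
Indeed, $g_{\le M/8}h$ has frequencies in $M/4\le|\xi|\le4M$. There $P_L$ vanishes and $\cR$ gains $M^{-1}$, so \eqref{osc} follows from \eqref{res} and $\|\rho\|_3\le1$.

\subsection{Bounds for the correction}
Let $w_0=\cR u$. Then $w=w_0-z$, where
\[
z=\cR(\rho w)=\sum_{H\in\cH}z_H,\qquad z_H=\cL^{-1}(\rho_Hw_0),\qquad r_L=P_L(\partial_x+L)z.
\]
At frequency $M$ the operator $\cR$ has weight $O(1/(M+L))$. So \eqref{env} and \eqref{wave} give
\begin{equation}\label{w0}
\|w_0\|_\infty\lesssim_1b_L,\qquad\|P_{>N}w_0\|_6\lesssim_1N^{-1/2}b_N^{2/3},\qquad\sum_M\frac{a_M}{M+L}\lesssim_L\frac{a_L}L.
\end{equation}
It follows that $\|z_H\|_\infty\lesssim_Hb_H^2b_L$ and $\|z_x\|_3\lesssim\|\rho w\|_3\lesssim_11$. Interpolating between $L^3$ and $L^\infty$ for $P_{>N}z$, we get
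\begin{equation}\label{w}
\|w\|_\infty\lesssim_1b_L,\qquad\|P_{>N}w\|_6\lesssim_1N^{-1/2}.
\end{equation}

Next, \eqref{major}, \eqref{sep}, \eqref{rho} and \eqref{w0} give
\begin{align*}
\|\rho_HP_{\le H/32}w_0\|_{L^2_tL^1_x}&\lesssim_HH^{-1}a_H\,b_Ha_L/L\le(HL)^{-1/2}b_H^2,\\
\|\rho_HP_{>H/32}w_0\|_2&\lesssim_Hb_H^{4/3}H^{-1/2}b_H^{2/3}=H^{-1/2}b_H^2.
\end{align*}
Since $|z_H|\lesssim\cR|\rho_Hw_0|$, Young's inequality yields
\begin{equation}\label{z1}
L\|z_H\|_2+L^{1/2}\|z_H\|_{L^2_tL^\infty_x}\lesssim_HH^{-1/2}b_H^2.
\end{equation}
For a wave $\varphi_N$ with $N\ge32H$, put $w_0$ in $L^\infty$ and apply \eqref{sep} to both factors in \eqref{major}:
\begin{equation}\label{z2}
L\|z_H|\varphi_N|^2\|_1\lesssim_HH^{-1}(b_Na_H)^2=b_H^2b_N^2.
\end{equation}
Use \eqref{z2} and the $L^\infty$ bound for $z_H$ when $N\ge32H$, and the $L^2_tL^\infty_x$ bound otherwise. In both cases $\|z_H\varphi_N\|_2\lesssim_HL^{-1/2}b_H^2b_N$. Therefore
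\begin{equation}\label{z3}
\|z\varphi_N\|_2\lesssim_LL^{-1/2}b_L^2b_N.
\end{equation}
The multiplier $P_L(\partial_x+L)$ has weight $O(L)$, so this proves \eqref{r2}.

To prove \eqref{r3}, use \eqref{z2} and Cauchy--Schwarz when $H\le N/128$. Otherwise use \eqref{z1} together with $\|u_N^\pm(u_{N'}^\mp)^y\|_2\lesssim_1N^{1/2}b_N^2$. The latter follows from \eqref{boot}, because the two frequencies are at distance comparable to $N$. In both cases $z_H$ contributes $\lesssim_Hb_H^2b_N^2$, which suffices.

We also claim that
\begin{equation}\label{Ww}
\|P_L(W_Hw)\|_{G_H}+H\|P_L(\rho_Hw)\|_{G_H}\lesssim_Ha_L/L=L^{-1/2}b_L.
\end{equation}
The terms of degree at least four in $W_H$ and $H\rho_H$ are covered by \eqref{Z} and \eqref{w}. The quadratic terms have the form $Q(V)$, where $Q$ is supported like $K_H$ and $[Q]\lesssim_H1$. For $Q(V)z$, pair $z$ with the second entry of $Q$ and use \eqref{z3}. In $P_L(Q(V)w_0)$ all frequencies are $O(H)$, so \eqref{trans}, \eqref{wave} and \eqref{w0} give the bound $\lesssim_Hb_Ha_L/L$. This proves the claim.

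By \eqref{Ww} and \eqref{G}, $\|P_L(\rho_Hw)\|_{3/2}\lesssim_HL^{-1}b_H^{2/3}b_L$. By \eqref{w}, $\|\rho w\|_{L^\infty_tL^1_x}\lesssim_1b_L^2$. These two bounds prove \eqref{r1}.

\subsection{The source terms}
It remains to prove \eqref{f}. We sort the right side of \eqref{key} into three parts: $P_L\Cl(u)$, terms of $G_H$ norm $\lesssim_Ha_L$, and terms of total $L^1$ norm $\lesssim_Lb_L^2$. The last two parts form $f_L^H$ and $f_L^0$. The first term in \eqref{key} goes into the $f_L^H$, by \eqref{Ww}.

\medskip
\emph{(i) The terms $Fw$ and $Ew$.}
By Lemma~\ref{l:rho} and \eqref{w}, $\|F_Hw\|_1\lesssim_Hb_Hb_L$. Applying \eqref{osc} with $g=w$ to the $O(1)$ dyadic pieces of $E_H$ gives
\[
\|P_L\Gamma(E_Hw)\|_1\lesssim_1H^{-1/2}\|E_H\|_{6/5}+H^{-1}\|E_H\|_{3/2}\lesssim_Hb_H^2.
\]

\medskip
\emph{(ii) The terms $Z_Hu$.}
By \eqref{G} and \eqref{Z}, $\|Z_Hu_{\le H/32}\|_1\lesssim_Hb_L^2b_H^2$. For $M>H/32$, \eqref{osc} gives
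\[
\|P_L\Gamma(Z_Hu_M)\|_1\lesssim M^{-1}\big(\|\partial_xZ_H\|_{6/5}\|u_M\|_6+\|Z_H\|_{3/2}\|u_M\|_\infty\big)\lesssim_Hb_L^2b_M^{2/3}.
\]
We sum this first in $M$ and then in $H$.

\medskip
By \eqref{W}, what remains inside $P_L\Gamma$ is $\sum_H\tilde C_H$, where
\[
\tilde C_H=C_H(u)-1_{H\in\cH}\big(U_H(V)+2LK_H(V)\big)u.
\]
We split this sum according to the output frequency:
\[
\sum_H\tilde C_H=\sum_Mh_M+\sum_H\ell_H,\qquad h_M=P_M\sum_{H\le AM}\tilde C_H,\qquad\ell_H=P_{<H/A}\tilde C_H.
\]
By \eqref{lin} these series converge in $L^2_tH^{-1}_x$, on which $\Gamma$ is bounded.

\medskip
\emph{(iii) The terms $h_M$, and $\ell_H$ with $H<AL$.}
Apply \eqref{res} to their sum. The first term on the right of \eqref{res} is exactly $P_L\Cl(u)$. For the second, absorb all $h_M$ with $M<8L$ and all these $\ell_H$ into $h_{8L}$. Then, for each $M\ge8L$, $\cR h_M$ is a sum of cubic forms of total weight $\lesssim_MM^{-1}$ in waves of frequency at most $8AM$.

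If $H\ge A^2M$, use \eqref{major}. Pair $m_H$ with one entry of $h_M$ by \eqref{sep}, and put the other three waves in $L^6$:
\[
\|\rho_H\cR h_M\|_1\lesssim_H(HM)^{-1}\cdot b_Ha_M\cdot H^{1/2}b_H^{2/3}\cdot Mb_M^{4/3}\le b_Hb_M^2.
\]
Let $g$ be the sum of the remaining $\rho_H$, those with $H<A^2M$. It vanishes if $M=8L$. Otherwise \eqref{osc} and \eqref{rho} give
\[
\|P_L\Gamma(g\,\cR h_M)\|_1\lesssim M^{-1}(\|g_x\|_2+\|g\|_6)\|\cR h_M\|_2\lesssim_MM^{-1}a_MM^{1/2}b_M^2=b_M^3.
\]
Both contributions sum to $\lesssim_Lb_L^3$.

\medskip
\emph{(iv) The terms $\ell_H$ with $H\ge AL$.}
Here all frequencies are $O(H)$. If $H\notin\cH$, then \eqref{trans} and \eqref{outside} give $\|\ell_H\|_{G_H}\lesssim_Hb_Ha_H\lesssim_Ha_L$.

If $H\in\cH$, write $u=u_{\le L}+r+V$ with $r=\sum_{M>L}r_M$. Then
\begin{align*}
\ell_H={}&P_{<H/A}C_H(u,\bar u_{\le L},u)\\
&+P_{<H/A}\big(C_H(u,\bar r,u)+C_H(r,\bar V,u)\big)\\
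&+P_{<H/A}\big(C_H(V,\bar V,u)-U_H(V)u-2LK_H(V)u\big).
\end{align*}
The first line has $G_H$ norm $\lesssim_Hb_Ha_L$, by \eqref{trans}.

The second line has $L^1$ norm $\lesssim_Hb_H^2$. For $r_M$ with $M>H/32$ this follows from the $L^{3/2}$ bound in \eqref{r1} and two $L^6$ bounds. A piece $r_M$ with $M\le H/32$ can occur only in the middle entry. Then $|\xi_1+\xi_3|\le H/8$, so the outer frequencies have size $H$ and opposite signs, and \eqref{r3} applies.

By Lemma~\ref{l:sym} and \eqref{trans}, the third line equals $\partial_xg_1+Lg_2$, where
\[
\|g_1\|_{G_H}+\|g_2\|_{G_H}\lesssim_H\sum_{M\le4H}(HM)^{-1/2}b_Ha_M\lesssim H^{-1/2}b_H.
\]
Apply \eqref{res} once more. The term $P_L(\partial_xg_1+Lg_2)$ has $G_H$ norm $\lesssim_HLH^{-1/2}b_H\le a_L$. The operators $\partial_x\cR$ and $L\cR$ are uniformly bounded on $L^{3/2}$, so \eqref{G} gives
\[
\|\rho\,\cR(\partial_xg_1+Lg_2)\|_1\lesssim\|\rho\|_3\big(\|g_1\|_{3/2}+\|g_2\|_{3/2}\big)\lesssim_Hb_Lb_H.
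\]
This proves \eqref{f} and completes the induction. Theorem~\ref{t:gauge} follows. \qed

\section{The frequency envelope bounds}\label{s:close}

We now prove Theorem~\ref{t:boot}. For each $N$ choose $O(1)$ bumps $p$ and symbols $\mu_p\in S_N(1)$, supported where $p=1$, such that $p_N=\sum_p\mu_p$. It suffices to prove \eqref{boot} for the pieces $\mu_p(D)u$. By \eqref{transfer} we may replace $u$ in them by $v=v_{\sim N}$. Recall that the constants in $\lesssim$ do not depend on $\Lambda$.

\subsection{The energy estimate}
Integrate the identity of Lemma~\ref{l:cons} with $K=p(\xi_1)p(\xi_2)$. Using $\|B_K(v)\|_{L^\infty_tL^1_x}\lesssim_1a_N^2b_N^2$ and \eqref{rp}, we obtain
\[
\|p(D)v\|_{L^\infty_tL^2_x}^2+\|p(D)u\|_{L^\infty_tL^2_x}^2\lesssim\|p(D)u_0\|_{L^2}^2+a_N^2b_N^{1/4}\lesssim a_N^2.
\]
This is the first bound in \eqref{boot}. By \eqref{env}, the middle expression sums over $p$ and $N$ to $O(\|u_0\|_{L^2}^2)$. This gives the $L^2$ bound.

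For the pairs \eqref{pairs}, the factors on the right in Lemma~\ref{l:dc} are now $O(a_N^2)$ and $O(Na_N^2)$. Hence, for $M\le N$ and $\tilde v=v_{\sim M}^y$,
\begin{equation}\label{J}
\Big|\int_0^T\bJ\,dt\Big|\lesssim Na_N^2a_M^2.
\end{equation}

\subsection{The Strichartz estimate}
Take $(\tilde p,\tilde v)=(p,v)$. The term $\bJ^4$ is nonnegative. The remainder in Lemma~\ref{l:J}(iii) and the term $\bJ^8$ have time integrals
\[
\lesssim N^{-1}\sup_y\|\partial_x(v\bar v^y)\|_2\|v\|_6^3\|v\|_\infty+N^{-2}\|v\|_6^6\|v\|_\infty^2\lesssim_1Na_N^4b_N.
\]
So \eqref{J} gives $\|\lambda(D)v\|_6^6\lesssim Na_N^4=N^3b_N^4$. By (H3), $\mu_p/\lambda\in S_N(1)$. The second bound in \eqref{boot} follows, for both $u_N$ and $v_N$, with a constant independent of $\Lambda$.

\subsection{The bilinear estimate}
By Lemma~\ref{l:J}(i) and \eqref{J}, it suffices to bound the time integral of $\bJ^6+\bJ^8$ by $O(Na_N^2a_M^2)$. We use Lemma~\ref{l:J}(ii). If $M>N/128$, this follows from H\"older's inequality, the $L^6$ bounds just proved, and $\|v\|_\infty\le N$. If $M\le N/128$, apply \eqref{sep} twice and put the other factors in $L^\infty$. The result is
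\[
\lesssim_1b_N^2a_M^2\,\big(N^2b_M^2+N^2b_N^2+N^2b_N^2b_M^2\big)\lesssim Na_N^2a_M^2\,b_M^2.
\]
This completes the proof of Theorem~\ref{t:boot}. \qed

\section{Global bilinear and Strichartz estimates}\label{s:global}

By Section~\ref{s:boot}, the solution is global and satisfies \eqref{boot} on $\R\times\R$ with $\Lambda\lesssim1$. Put $\epsilon_N=N^sa_N$, so that $\sum\epsilon_N^2\lesssim\epsilon^2$. The $H^s$ bound in \eqref{main1} is immediate.

Let $\phi=\la D\ra^{-(1-4s)/6}u$. By the Littlewood--Paley inequality,
\[
\|\phi\|_6^6\lesssim\sum_{N_1\ge N_2\ge N_3}\|\phi_{N_1}\phi_{N_2}\phi_{N_3}\|_2^2.
\]
Since $\|\phi_N\|_6\lesssim\epsilon_N^{2/3}$, the terms with $N_3>N_1/8$ sum to $O(\epsilon^4)$. For the other terms, \eqref{sep} and Bernstein's inequality give
\[
\|\phi_{N_1}\phi_{N_3}\|_2\|\phi_{N_2}\|_\infty\lesssim\prod_{k=1}^3N_k^{-(1+2s)/6}\epsilon_{N_k}.
\]
Their squares sum to $O(\epsilon^6)$. This proves \eqref{main1}.

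Finally, let $j\le k+3$, $M\sim\mathfrak c^j$ and $N\sim\mathfrak c^k$. Since \eqref{boot} is uniform in translations, for fixed real $\nu,\nu'$ we have
\[
\|\partial_x(\Delta_j\la D\ra^\nu\bar u\,\Delta_k\la D\ra^{\nu'}u)\|_2\lesssim M^{\nu-s}N^{\nu'+\frac12-s}\epsilon_M\epsilon_N.
\]
For $\Pi$, the triangle inequality gives $O(\sum\epsilon_N^2)=O(\epsilon^2)$. For $T$, the sum over $j\le k-4$ with $k$ fixed has norm $\lesssim\epsilon_N\sum_MM^{-\delta_0}\epsilon_M\le C(\delta_0)\epsilon\epsilon_N$. It has frequency comparable to $N$, so these sums are almost orthogonal. This proves \eqref{main2}, and with it Theorem~\ref{t:main}. \qed

\begin{thebibliography}{99}

\bibitem{CCR} A. Chapouto, S. Correia and J. P. Ramos, \emph{Gauge transform for the Korteweg--de Vries equation and well-posedness below the $H^{-1}$-scale}, arXiv:2601.15060.

\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009).

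\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{HGKV} B. Harrop-Griffiths, R. Killip and M. Vi\c{s}an, \emph{Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi 12 (2024), e6.

\bibitem{HO} N. Hayashi and T. Ozawa, \emph{On the derivative nonlinear Schr\"odinger equation}, Phys. D 55 (1992).

\bibitem{IMT} M. Ifrim, R. Martinez and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations, Part V: low regularity NLS}, arXiv:2608.17156.

\bibitem{IT1} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi 11 (2023); arXiv:2205.12212.

\bibitem{ITc} M. Ifrim and D. Tataru, \emph{The global well-posedness conjecture for 1D cubic dispersive equations}, arXiv:2311.15076.

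\bibitem{IT4} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations, Part IV: general dispersion relations}, arXiv:2410.10052.

\bibitem{KVZ} R. Killip, M. Vi\c{s}an and X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018).

\bibitem{KT} H. Koch and D. Tataru, \emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. 167 (2018).

\bibitem{OT} T. Ozawa and Y. Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations 11 (1998).

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977).

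\bibitem{Tao} T. Tao, \emph{Global well-posedness of the Benjamin--Ono equation in $H^1(\R)$}, J. Hyperbolic Differ. Equ. 1 (2004).

\bibitem{WZ} S. Wang and Y. Zhou, \emph{Physical space approach to wave equation bilinear estimates revisit}, arXiv:2303.13081.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{Interaction between solitons in a stable medium}, Soviet Phys. JETP 37 (1973).

\end{thebibliography}

\end{document}
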